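\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{maina}{Theorem A}
\newtheorem*{mainb}{Theorem B}
\newtheorem*{mainc}{Theorem C}
\newtheorem*{maind}{Theorem D}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hH}{\widehat{H}}

\begin{document}

\title[Groups of Poincar\'e duality complexes]{The fundamental groups of Poincar\'e duality complexes with highly connected universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bleile, Bokor and Hillman proved that, for $n$ even, an infinite, indecomposable, virtually free fundamental group of a $PD_n$-complex with $(n-2)$-connected universal cover has two ends, provided it has no dihedral subgroup of order $>2$. They expected the proviso to be unnecessary, and asked whether $(\Z/2)^2$ can be a subgroup.

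We characterize the fundamental groups of $PD_n$-complexes with $(n-2)$-connected universal cover, for all $n\ge3$, in terms of their one-ended vertex groups and their subgroups of prime power order. Every finite subgroup has periodic cohomology. The proviso can be dropped for orientable complexes when $4$ divides $n$, and in every other even-dimensional case there are finite complexes which show that it cannot. We also realize the virtually free groups left undecided in dimension $3$.
\end{abstract}

\maketitle

\section{Introduction}

Turaev \cite{Tu} characterized the fundamental triples of $PD_3$-complexes by a condition in the stable category of the group ring, and deduced that free products correspond to connected sums. Crisp \cite{Cr} showed that an indecomposable orientable $PD_3$-complex is aspherical or has virtually free fundamental group. Hillman \cite{Hi12} determined the virtually free groups which occur, apart from one family with an edge group $\Z/6$.

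Bleile, Bokor and Hillman \cite{BBH} extended Turaev's theorems to $PD_n$-complexes with $(n-2)$-connected universal cover. Their realization criterion involves a free resolution up to degree $n-1$, and they note that it may be hard to apply. Their main result on the groups themselves is the following.

\begin{thm}[{\cite[Theorem C]{BBH}}]
Let $n$ be even, and let $\pi$ be the fundamental group of a $PD_n$-complex with $(n-2)$-connected universal cover. If $\pi$ is infinite, virtually free, freely indecomposable and without dihedral subgroups of order $>2$, then $\pi$ has two ends.
\end{thm}

They thought it likely that dihedral subgroups need not be excluded, and singled out the question of whether $(\Z/2)^2$ can occur. They also asked whether $\pi$ must be virtually torsion-free, and whether its edge groups must have cohomological period dividing $n$. Hillman \cite{Hi26} has recently returned to the case $n=4$.

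We answer these questions by determining all the groups. Finite groups are covered by the work of Swan and Wall \cite{Sw,W67}, so let $\pi$ be infinite and finitely presentable, and let $\omega\colon\pi\to\{\pm1\}$ be a homomorphism. Call $(\pi,\omega)$ \emph{$n$-realizable} if it is the fundamental group and orientation character of a finitely dominated $PD_n$-complex with $(n-2)$-connected universal cover.

The group $\pi$ acts cocompactly on a tree $T$, with finite edge groups and with vertex groups $G_v$ which are finite or one-ended. We take $T$ to be reduced. Each member of the set $V_\infty$ of vertices with infinite group determines an end of $\pi$. For a finite subgroup $P$, let $\Sigma_P$ be the set of ends of $\pi$ fixed by some nontrivial element of $P$. When $\Sigma_P$ is empty or has two elements, put $m=n+1$ or $m=n$, respectively, and let $\chi\colon N_\pi(P)\to\{\pm1\}$ be the product of $\omega$ with the sign of the action on $\Sigma_P$.

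\begin{maina}
Let $n\ge3$. Then $(\pi,\omega)$ is $n$-realizable if and only if the following hold.
\begin{itemize}
\item[(i)] For each $v\in V_\infty$, $G_v$ is a generalized $PD_n$-group with orientation character $\omega|_{G_v}$.
\item[(ii)] For each subgroup $P\ne1$ of prime power order, $\Sigma_P$ is empty or has two elements, $H^m(P;\Z^\chi)$ is cyclic of order $|P|$, and $N_\pi(P)$ acts trivially on it.
\item[(iii)] The groups in {\rm(i)} can be oriented so that, whenever such a $P$ fixes distinct $v,w\in V_\infty$, their Euler classes restrict to opposite generators $e_v|_P=-e_w|_P$ of $H^n(P;\Z^\omega)$.
\end{itemize}
\end{maina}

Generalized $PD_n$-groups and their Euler classes are defined in Section \ref{s:nec}. The virtually torsion-free ones are just the virtual $PD_n$-groups, and we do not attempt to classify them. If $\pi$ is virtually free only (ii) remains, and it can be checked in the graph of groups. For instance, if $P=\langle x\rangle$ has order $>2$, the cohomological part of (ii) says that $m$ is even and
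\begin{equation}\label{cong}
a^{m/2}\equiv\chi(g)\pmod{|P|}\qquad\text{whenever } gxg^{-1}=x^a .
\end{equation}

\begin{mainb}
If $(\pi,\omega)$ is $n$-realizable then every finite subgroup $G$ of $\pi$ has periodic cohomology. If $n$ is even the period divides $n$, unless $n\equiv2\pmod4$, $\omega(G)=1$ and $G$ is dihedral of order $2q$ with $q\ge3$ odd. These exceptions are never edge groups.
\end{mainb}

The expected improvement of the theorem of \cite{BBH} holds in exactly one of the four even-dimensional cases.

\begin{mainc}
Let $n\ge4$ be even, and let $(\pi,\omega)$ be $n$-realizable, with $\pi$ freely indecomposable.
\begin{enumerate}
\item If $4\mid n$ and $\omega=1$, then either $\pi\cong F\rtimes\Z$ with $F$ finite, or all vertex groups have one end and each nontrivial finite subgroup fixes exactly one edge of $T$. In particular, if $\pi$ is virtually free it has two ends.
\item For any such $n$ and $\omega$, if $\pi$ is virtually free then it is the fundamental group of a finite graph of virtually cyclic groups with edge groups of order $2$.
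\end{enumerate}
There are finite $PD_n$-complexes with $(n-2)$-connected universal cover whose groups are virtually free and indecomposable and have infinitely many ends: non-orientable ones for every even $n\ge4$, and orientable ones for every $n\ge6$ with $n\equiv2\pmod4$.
\end{mainc}

Part (1) applies to every closed orientable $4$-manifold with $\pi_2=0$ and infinite, indecomposable fundamental group. In odd dimensions the criterion takes a simple form.

\begin{maind}
Let $n\ge3$ be odd and let $\pi$ be virtually free. Then $(\pi,1)$ is $n$-realizable if and only if nontrivial elements of finite order have finite centralizers and all finite subgroups have cohomological period dividing $n+1$.
\end{maind}

Thus $S_3*_{\Z/2}S_3$ occurs whenever $n\equiv3\pmod4$, which answers a question of \cite{BBH}. There are also indecomposable $PD_3$-complexes with an edge group $\Z/6$, which answers a question of \cite{Hi12,Hi16}.

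Our starting point is Crisp's analysis of elements of prime order, as used in \cite{BBH}. The construction follows that of Swan and Wall for finite groups, with the $k$-invariant chosen one prime at a time by a relative form of Brown's localization theorem \cite[X.7]{Br}. The counting argument for Theorem B is the one applied by Kulkarni \cite{Ku} to pseudofree actions on spheres, where the dimension modulo $4$ plays a similar role \cite{Ed,Ha}. For related work on virtual $PD_n$-groups with isolated singularities see \cite{Lu}.

Section \ref{s:back} describes the module of ends.

Sections \ref{s:nec} and \ref{s:suf} prove the two halves of Theorem A.

Section \ref{s:even} proves Theorem B.

Section \ref{s:ind} proves parts (1) and (2) of Theorem C, and Theorem D.

Section \ref{s:ex} gives the examples, including closed manifolds whose groups are not virtually torsion-free.

Section \ref{s:man} records what remains open.

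\section{Background and Notation}\label{s:back}

Throughout, $n\ge3$, $\pi$ is infinite and finitely presentable, and $\Lambda=\Z[\pi]$. Modules are left modules, and $M^\chi$ is $M$ with its action twisted by the character $\chi$. The subscript $(p)$ denotes the $p$-primary part of a torsion group.

We use the following facts about a finite group $G$ \cite[VI.8, VI.9]{Br}. It has periodic cohomology if and only if it has no subgroup $(\Z/p)^2$, and then each nontrivial $p$-subgroup has a unique subgroup of order $p$. The period divides $d$ if and only if $H^d(G;\Z)$ has an element of order $|G|$. A cohomologically trivial $\Z[G]$-module which is $\Z$-free is projective.

The free module $\Lambda^\omega$ has a second, commuting action of $\pi$, given by $x\mapsto xg^{-1}$. This makes $M^*=\Hom_\Lambda(M,\Lambda^\omega)$, and all cohomology with coefficients $\Lambda^\omega$, into left modules. Poincar\'e duality reads $H^{n-i}(X;\Lambda^\omega)\cong H_i(\widetilde X)$. Let $S$ be a $\pi$-set with finitely many orbits and finite stabilizers. Then $\Z[S]$ and $\Z[S]^\omega$ are of type $FP_\infty$, and $\Ext^i_\Lambda(-,\Lambda^\omega)$ vanishes on them for $i>0$. They are dual to each other, with $z=\sum z(s)s$ corresponding to
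\[
f_z\colon\Z[S]^\omega\longrightarrow\Lambda^\omega,\qquad s\longmapsto\sum_{g}z(g^{-1}s)\,g .
\]

The tree $T$ exists by \cite[Theorem VI.6.3]{DD}, and $\pi$ acts on it without inversions. That $T$ is \emph{reduced} means that if $G_e=G_v$ for an endpoint $v$ of an edge $e$, then the other endpoint is $tv$ for some $t\in\pi$. In that case $t$ normalizes $G_v$, and $G_v$ fixes the line through the vertices $t^jv$. Let $E$ be the set of edges of $T$, invariantly oriented, and $V_f$ the set of vertices with finite group. Let $\mathbf J=(\Z[E]\to\Z[V_f])$ be the chain complex of the pair $(T,V_\infty)$. There are long exact sequences in equivariant cohomology
\begin{gather}
H^i_\pi(T,V_\infty;M)\to H^i(\pi;M)\to H^i_\pi(V_\infty;M)\xrightarrow{\ \delta\ }H^{i+1}_\pi(T,V_\infty;M),\label{pair}\\
H^{i-1}_\pi(V_f;M)\to H^{i-1}_\pi(E;M)\to H^i_\pi(T,V_\infty;M)\to H^i_\pi(V_f;M)\to H^i_\pi(E;M).\label{cell}
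\end{gather}
For a $\pi$-set $S$, the group $H^i_\pi(S;M)$ is the product of the $H^i(G_s;M)$ over orbit representatives $s$.

Put $\Pi=H^1(\pi;\Lambda^\omega)$. Taking $M=\Lambda^\omega$ gives Chiswell's exact sequence \cite{Ch}
\begin{equation}\label{chis}
0\to\Z[V_f]^\omega\to\Z[E]^\omega\to\Pi\to0,
\end{equation}
whose first map is dual to the differential of $\mathbf J$. Hence $\Pi$ is of type $FP_\infty$, and
\begin{equation}\label{ext}
\Ext^i_\Lambda(\Pi,\Lambda^\omega)=H_{1-i}(T,V_\infty).
\end{equation}
It also gives $H^i(\pi;\Lambda^\omega)=H^i_\pi(V_\infty;\Lambda^\omega)$ for $i\ge2$. If the vertex groups are $FP_\infty$ this becomes
\begin{equation}\label{sum}
H^i(\pi;\Lambda^\omega)=\bigoplus_{v\in V_\infty}H^i(G_v;\Z[G_v]^\omega)\qquad(i\ge2),
\end{equation}
where $\pi$ permutes the summands as it permutes $V_\infty$.

The space of ends of $\pi$ is $\cE=V_\infty\sqcup\partial T$, where $\partial T$ is the set of ends of $T$. Each edge divides $\cE$ into two sides, and these generate a compact, totally disconnected Hausdorff topology. Write $\cF(Y)$ for the group of locally constant functions $Y\to\Z$. Then
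\[
\Pi=(\cF(\cE)/\Z)^\omega ,
\]
an edge in (\ref{chis}) going to the indicator function of the side to which it points. For a finite subgroup $G$, let $M_G\subseteq\cF(\cE)^\omega$ consist of the functions which vanish on the closed set $\Sigma_G$.

\begin{lemma}\label{free}
$M_G$ is cohomologically trivial over $G$.
\end{lemma}

\begin{proof}
It is the direct limit of the modules $\cF(U)^\omega$, for $U$ compact, open, $G$-invariant and disjoint from $\Sigma_G$. Since $G$ acts freely on $U$, there is a compact open fundamental domain, and so $\cF(U)^\omega$ is an induced module.
\end{proof}

If $\Sigma_G\neq\emptyset$ it follows that $\Pi$ has the same Tate cohomology over $G$ as its quotient $\Pi_G=(\cF(\Sigma_G)/\Z)^\omega$. This remains true modulo $p$, since these modules are torsion-free. If $\Sigma_G=\emptyset$ or $\Sigma_G=\{x,y\}$, we have an exact sequence of $N_\pi(G)$-modules
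\[
0\to\Z^\chi\to M_G\to\Pi\to0\qquad\text{or}\qquad0\to M_G\to\Pi\to\Z^\chi\to0,
\]
respectively, the last map being $f\mapsto f(x)-f(y)$. We write $\lambda$ for the resulting natural map, of degree $m-n$, from cohomology with coefficients $\Pi$ to cohomology with coefficients $\Z^\chi$. By Lemma \ref{free},
\begin{equation}\label{lam}
\lambda\colon\hH^{i+n}(G;\Pi)\xrightarrow{\ \cong\ }\hH^{i+m}(G;\Z^\chi).
\end{equation}

\begin{lemma}\label{types}
Let $C\le\pi$ have prime order, with $|\Sigma_C|=0$ or $2$, and let $N=N_\pi(C)$. Then either
\begin{itemize}
\item[(a)] $\Sigma_C$ is empty and $N$ is finite; or
\item[(b)] $\Sigma_C$ is a pair of points of $\partial T$ and $N$ has two ends; or
\item[(c)] $\Sigma_C$ is a pair of points of $V_\infty$ and $N$ is finite.
\end{itemize}
\end{lemma}

\begin{proof}
The fixed set $T^C$ is a nonempty subtree, and $\Sigma_C=V_\infty^C\sqcup\partial T^C$. As the edge groups are finite, $N$ has finitely many orbits of edges in $T^C$. If $\Sigma_C$ is empty then $T^C$ is locally finite and has no ray, so $T^C$ and $N$ are finite. If $\Sigma_C$ contains a vertex $v$, then a subgroup of index $\le2$ in $N$ fixes the edge at $v$ leading to the other point of $\Sigma_C$. Hence $N$ and $T^C$ are finite, and (c) holds. Otherwise $T^C$ and $N$ are infinite, and $N$ acts with finite stabilizers on the line joining the two points of $\Sigma_C$.
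\end{proof}

If $\pi$ is virtually free then $V_\infty=\emptyset$ and $N_\pi(C)$ acts properly and cocompactly on $T^C$. In that case $\Sigma_C$ is simply the space of ends of $N_\pi(C)$.

Finally, suppose that $\pi_1(X)=\pi$ and that the reduced homology of $\widetilde X$ is $\Pi$, in degree $n-1$. The chain complex $\mathbf C$ of $\widetilde X$ lies in an exact triangle $\Pi[n-1]\to\mathbf C\to\Z\to\Pi[n]$, whose last map is the \emph{$k$-invariant} $k\in H^n(\pi;\Pi)$. This gives a long exact sequence
\begin{equation}\label{kseq}
\Ext_\Lambda^{i-n}(\Pi,M)\xrightarrow{\ k\ }H^i(\pi;M)\to H^i(X;M)\to\Ext_\Lambda^{i-n+1}(\Pi,M)\xrightarrow{\ k\ }H^{i+1}(\pi;M).
\end{equation}

\section{Formulation and Necessity of the Local Conditions}\label{s:nec}

We call $G$ a \emph{generalized $PD_n$-group} with orientation character $\omega$ if it is $FP_\infty$, $H^i(G;\Z[G])=0$ for $i\ne n$, $H^n(G;\Z[G])\cong\Z^\omega$, and
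\begin{itemize}
\item[(F)] there is a $d$ such that $H^i(G;M)=0$ whenever $i>d$ and $M$ is cohomologically trivial over every finite subgroup.
\end{itemize}
For virtually torsion-free groups (F) amounts to finite virtual cohomological dimension \cite[X.5]{Br}.

An \emph{orientation} of $G$ is a generator $o$ of $H^n(G;\Z[G]^\omega)$. The two actions make $\Z[G]^\omega$ a $G\times G$-module, and the second action fixes $o$. By the Lyndon--Hochschild--Serre spectral sequence there is a unique class
\[
U\in H^n(G\times G;\Z[G]^\omega)
\]
which restricts to $o$ on $G\times1$. Taking the coefficient of $1$ is a map $\Z[G]^\omega\to\Z^\omega$ which is equivariant for the diagonal subgroup. The \emph{Euler class} is the resulting image of $U$ in $H^n(G;\Z^\omega)$.

To \emph{orient} the groups in (i) is to choose an orientation $o_v$ of $G_v$ for one vertex $v$ in each orbit in $V_\infty$. We write $e_v$ for its Euler class, and put $e_{gv}=g_*e_v\in H^n(G_{gv};\Z^\omega)$. By (\ref{sum}), sending $go_v$ to $gv$ gives an identification
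\[
H^n(\pi;\Lambda^\omega)=H^n_\pi(V_\infty;\Lambda^\omega)=\Z[V_\infty].
\]
Recall from (\ref{ext}) that $\Pi^*=H_1(T,V_\infty)$. Let $\partial\colon\Pi^*\to\Z[V_\infty]$ be the boundary map.

\begin{lemma}\label{kappa}
Assume {\rm(i)}, and choose orientations. There is a unique class $\kappa=(\kappa_v)\in H^n_\pi(V_\infty;\Pi)$ such that $z_*\kappa=\partial z$ for all $z\in\Pi^*$. If a finite subgroup $P$ fixes $v\in V_\infty$ and another end $y$, then $f\mapsto f(v)-f(y)$ carries $\kappa_v|_P$ to $e_v|_P$.
\end{lemma}

\begin{proof}
Let $v$ be an orbit representative and $G=G_v$. Let $S$ be the set of edges at $v$, directed towards $v$. For $s\in S$ the map $f_s$, formed with $G$ in place of $\pi$, identifies $\Z[Gs]^\omega$ with the $(1\times G_s)$-invariants of $\Z[G]^\omega$. The latter module is free over $1\times G_s$, so inflation is an isomorphism
\[
H^n(G;\Z[Gs]^\omega)\cong H^n(G\times G_s;\Z[G]^\omega).
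\]
Let $u_s$ correspond to the restriction of $U$. Restricting further to $G\times1$ shows that $(f_s)_*u_s=o_v$. Restricting to the diagonal copy of $G_s$ shows that taking the coefficient of $s$ carries $u_s|_{G_s}$ to $e_v|_{G_s}$.

Let $u\in H^n(G;\Z[S]^\omega)$ be the sum of the $u_s$ over representatives of the finitely many $G$-orbits in $S$. The second action fixes $o_v$, and conjugation by $G$ fixes $u$ and $e_v$. So for \emph{every} $s\in S$ we have $(f_s)_*u=o_v$, and the coefficient of $s$ carries $u|_{G_s}$ to $e_v|_{G_s}$.

Define $\kappa_v$ to be the image of $u$ under the map $\Z[S]^\omega\to\Pi$ which sends an edge to the indicator function of the side containing $v$, and put $\kappa_{gv}=g_*\kappa_v$. For $z\in\Pi^*$ the coefficient of $v$ in $z_*\kappa$ is $\sum_{s\in S}z(s)$, which is the coefficient of $v$ in $\partial z$. By equivariance $z_*\kappa=\partial z$. The function $f\mapsto f(v)-f(y)$ pulls back to the coefficient of the unique $s\in S$ which separates $v$ from $y$. As $P\le G_s$, this gives the last assertion for $v$, and it follows for $gv$ by conjugation.

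For uniqueness we may assume $V_\infty\ne\emptyset$, so that $0\to\Pi^*\to\Z[E]\to\Z[V_f]\to0$ is exact. Then $\Pi^*$ is $FP_\infty$, $\Pi^{**}=\Pi$, and $\Ext^i_\Lambda(\Pi^*,\Lambda^\omega)=0$ for $i>0$. Dualizing a resolution of $\Pi^*$ gives an exact sequence $0\to\Pi\to F^0\to F^1\to\cdots$, with each $F^j$ a finite sum of copies of $\Lambda^\omega$. Since $H^i(G_v;F^j)=0$ for $i<n$, dimension shifting gives $H^{n-1}(G_v;F^0/\Pi)=0$. So $H^n(G_v;\Pi)$ embeds in $H^n(G_v;F^0)$, and the maps $z_*$ are jointly injective.
\end{proof}

For the rest of this section $X$ realizes $(\pi,\omega)$. Poincar\'e duality gives $H_{n-1}(\widetilde X)=\Pi$ and $H_n(\widetilde X)=0$, so $k$ is defined. We may replace $\mathbf C$ by a complex of finitely generated projective modules in degrees $0,\dots,n$. Its Tate cohomology over a finite subgroup $G$ vanishes, so for $A=\Z$ or $\F_p$ cup product with $k$ is an isomorphism
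\begin{equation}\label{tate}
\hH^i(G;A)\cong\hH^{i+n}(G;\Pi\otimes A).
\end{equation}
The first assertion of the next lemma is essentially due to Crisp \cite{Cr}.

\begin{lemma}\label{rank}
If $C\le\pi$ has prime order $p$ then $|\Sigma_C|=0$ or $2$. There is no subgroup $(\Z/p)^2$ in $\pi$, and condition {\rm(ii)} holds.
\end{lemma}

\begin{proof}
Suppose $\Sigma_C\ne\emptyset$. As $C$ acts trivially on $\Pi_C\otimes\F_p$, we have
\[
\Pi_C\otimes\F_p\cong\hH^n(C;\Pi_C\otimes\F_p)\cong\hH^0(C;\F_p)=\F_p.
\]
So $|\Sigma_C|=2$.

Suppose that $P\cong(\Z/p)^2$ is a subgroup. It preserves $\Sigma_C$ for each $C<P$ of order $p$. If $P$ fixes an end, then each such $\Sigma_C$ consists of that end and one other, which $P$ must also fix. Hence $|\Sigma_P|=2$. In this case, and also when $\Sigma_P=\emptyset$, (\ref{lam}) and (\ref{tate}) give $H^m(P;\Z^\chi)\cong\Z/p^2$. But $p$ annihilates $H^m(P;\Z^\chi)$, by the K\"unneth formula.

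So $\Sigma_P$ is nonempty and $P$ fixes no end. Then $p=2$, and $\Sigma_P$ consists of $r\le3$ orbits, with stabilizers of order $2$. The sequence $0\to\F_2\to\F_2[\Sigma_P]\to\Pi_P\otimes\F_2\to0$ gives an exact sequence
\[
H^n(P;\Pi_P\otimes\F_2)\to H^{n+1}(P;\F_2)\to H^{n+1}(P;\F_2[\Sigma_P]).
\]
Its terms have dimensions $1$, $n+2$ and $r$, the first by (\ref{tate}) and the last by Shapiro's Lemma. Thus $n+2\le4$, a contradiction.

Any nontrivial finite $p$-subgroup $P$ therefore has a unique subgroup $C$ of order $p$, and $\Sigma_P=\Sigma_C$. By (\ref{lam}) and (\ref{tate}), $H^m(P;\Z^\chi)$ is cyclic of order $|P|$, generated by $\lambda(k|_P)$. This class is restricted from $N_\pi(P)$, and so is invariant.
\end{proof}

\begin{lemma}\label{vertex}
Conditions {\rm(i)} and {\rm(iii)} hold.
\end{lemma}

\begin{proof}
An equivariant map $\widetilde X\to T$ induces a chain map $c\colon\mathbf C\to\mathbf J$. By (\ref{chis}) the only homology of $\mathbf J^{n-*}$ is $\Pi$, in degree $n-1$, and $c^*\colon\mathbf J^{n-*}\to\mathbf C^{n-*}$ maps it isomorphically to $H^1(X;\Lambda^\omega)$. Poincar\'e duality therefore identifies the mapping cone triangle of $c^*$ with the triangle which defines $k$. In particular, the cone is a finite resolution of $\Z$ by modules of type $FP_\infty$. So $\pi$ is $FP_\infty$, and hence so are the vertex groups \cite[Proposition 2.13]{Bi}.

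The modules in this resolution are reflexive and have no higher $\Ext$ into $\Lambda^\omega$. Dualizing again thus identifies (\ref{kseq}), for $M=\Lambda^\omega$ and up to signs, with the homology sequence of the mapping cone of $c$. Compare this with the homology sequence of $(T,V_\infty)$. Since $\widetilde X\to T$ is $(n-1)$-connected, the Five Lemma gives isomorphisms of modules
\[
H^i(\pi;\Lambda^\omega)\cong H_{n-i}(V_\infty)\qquad(i\ge2),
\]
and we may choose the sign so that $z_*k$ corresponds to $\partial z$ for all $z\in\Pi^*$.

Now use (\ref{sum}). As $G_v$ has one end, we get $H^i(G_v;\Z[G_v])=0$ for all $i\neq n$. With $D_v=H^n(G_v;\Z[G_v]^\omega)$, we also get $\bigoplus D_v\cong\Z[V_\infty]$. Every $G_v$-orbit in $V_\infty\setminus\{v\}$ is infinite, so this isomorphism takes $D_v^{G_v}$ onto $\Z v$. The groups $\Z v$ span the right side, so $D_v=D_v^{G_v}\cong\Z$. Let $o_v$ be the generator corresponding to $v$.

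If $M$ is cohomologically trivial over all finite subgroups then so is $M^\omega$, and (\ref{chis}) gives $\Ext^j_\Lambda(\Pi,M)=0$ for $j\ge2$. By (\ref{kseq}), $\pi$ satisfies (F) with $d=n+1$. This passes to subgroups, by Shapiro's Lemma and the Mackey formula for coinduced modules. So (i) holds.

By the uniqueness in Lemma \ref{kappa}, $k$ restricts to $\kappa$. If $P$ fixes $v\neq w$ in $V_\infty$, and $\lambda$ is defined by $f\mapsto f(v)-f(w)$, then $e_v|_P=\lambda(k|_P)=-e_w|_P$. We have seen that this class is a generator.
\end{proof}

\section{Sufficiency of the Local Conditions}\label{s:suf}

Now assume (i)--(iii), and let $\kappa$ be the class determined by the orientations in (iii). There is no subgroup $P\cong(\Z/p)^2$, since $p$ would annihilate $H^m(P;\Z^\chi)$. Hence, if $C$ has prime order $p$, every nontrivial finite $p$-subgroup $P$ of $N_\pi(C)$ contains $C$ and has $\Sigma_P=\Sigma_C$. So $M_P$, $m$ and $\chi$ are the same for $P$ as for $C$. We first find a suitable $k$-invariant.

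\begin{lemma}\label{local}
For $i\ge2$, restriction and $\lambda$ give an isomorphism
\[
H^i_\pi(T,V_\infty;\Pi)\cong\bigoplus_C H^{i+m-n}_{N_\pi(C)}(T^C,V_\infty^C;\Z^\chi)_{(p)} .
\]
Here $C$ runs over the conjugacy classes of subgroups of prime order, and $p=|C|$, $m$ and $\chi$ depend on $C$.
\end{lemma}

\begin{proof}
All these groups have finite exponent, by (\ref{cell}), and only finitely many classes $C$ fix an edge or a vertex in $V_f$. Fix $p$. We first show that restriction is an isomorphism on $p$-primary parts, with coefficients $\Pi$ on both sides. By (\ref{cell}) and the Five Lemma, it suffices to do this in positive degrees with $(T,V_\infty)$ replaced by an orbit $\pi/G$, where $G$ is finite.

As $C$ varies, the $N_\pi(C)$-orbits in $(\pi/G)^C$ correspond to the $G$-conjugacy classes of subgroups of order $p$ in $G$. There is none if $p\nmid|G|$, and exactly one otherwise. So we need $H^j(G;\Pi)_{(p)}\cong H^j(N_G(C);\Pi)_{(p)}$ for $C\le G$ and $j>0$. This follows from the double coset formula, since $N_G(C)$ contains a Sylow $p$-subgroup, and $N_G(C)\cap gN_G(C)g^{-1}$ has order prime to $p$ for $g\notin N_G(C)$.

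If $G\le N_\pi(C)$ is finite then $H^j(G;M_C)_{(p)}=0$ for $j>0$, by Lemma \ref{free} applied to a Sylow $p$-subgroup. By (\ref{cell}), $H^i_{N_\pi(C)}(T^C,V^C_\infty;M_C)_{(p)}=0$ for $i\ge2$. So $\lambda$ is an isomorphism on each summand.
\end{proof}

\begin{lemma}\label{extend}
Let $C$ have prime order $p$, and let $N=N_\pi(C)$. If $C\le G'\le G\le N$ with $G$ finite, then restriction maps $H^m(G;\Z^\chi)_{(p)}$ onto $H^m(G';\Z^\chi)_{(p)}$. It also maps $H^m(N;\Z^\chi)_{(p)}$ onto $H^m(C;\Z^\chi)$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$, and suppose $Q\ne1$ and $gQg^{-1}$ lie in $P$, with $g\in G$. By Alperin's fusion theorem \cite{Al}, $g=g_r\cdots g_1$, where $g_j$ normalizes a subgroup $Q_j\le P$ containing the conjugate of $Q$ by $g_{j-1}\cdots g_1$. By (ii), $g_j$ acts trivially on $H^m(Q_j;\Z^\chi)$. So every class in $H^m(P;\Z^\chi)$ is stable, and $H^m(G;\Z^\chi)_{(p)}\cong H^m(P;\Z^\chi)$ by \cite[III.10.3]{Br}. By transfer, a generator of this group restricts to a class of order at least $|Q|$ on any $Q\le P$. This proves the first assertion, and the second if $N$ is finite.

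Otherwise $N$ has two ends, by Lemma \ref{types}. Let $F$ be its maximal finite normal subgroup, which contains $C$. Either $N=G*_FG'$ with $G$ and $G'$ finite, or $N=F\rtimes\langle t\rangle$. In the first case each class in $H^m(F;\Z^\chi)_{(p)}$ extends to $G$ and to $G'$, and hence to $N$, by the Mayer--Vietoris sequence. In the second we may choose $t$ to normalize a Sylow $p$-subgroup of $F$. By (ii) it then fixes each such class, which extends to $N$ by the Wang sequence.
\end{proof}

\begin{prop}\label{kinv}
There is a class $k\in H^n(\pi;\Pi)$ which restricts to $\kappa$ and has $k|_C\ne0$ for every subgroup $C$ of prime order.
\end{prop}

\begin{proof}
We show that $\delta\kappa=0$ in (\ref{pair}), using Lemma \ref{local}. The component of $\delta\kappa$ at $C$ is the coboundary of the image $\kappa_C$ of $\kappa$ in $H^m_N(V^C_\infty;\Z^\chi)_{(p)}$, where $N=N_\pi(C)$. So it vanishes unless $C$ is of type (c) in Lemma \ref{types}.

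In that case $m=n$, $N$ is finite and $V_\infty^C=\{v,w\}$. Let $P$ be a Sylow $p$-subgroup of the stabilizer of $v$ in $N$. Restriction to $P$ embeds $H^n_N(\{v,w\};\Z^\chi)_{(p)}$ in $H^n(P;\Z^\chi)^2$, and by Lemma \ref{kappa} it sends $\kappa_C$ to $(e_v|_P,-e_w|_P)$. The two entries are equal, by (iii). By Lemma \ref{extend}, $\kappa_C$ therefore comes from $H^n(N;\Z^\chi)=H^n_N(T^C;\Z^\chi)$, and so its coboundary is zero.

Thus $\kappa$ extends to some $k\in H^n(\pi;\Pi)$. If $C$ is of type (c) then $\lambda(k|_C)=e_v|_C\ne0$. For the other types, the summand at $C$ in Lemma \ref{local}, with $i=n$, is $H^m(N;\Z^\chi)_{(p)}$. If $k|_C=0$, add to $k$ the image of an element of this summand which is nonzero on $C$, as given by Lemma \ref{extend}. This changes neither the restriction of $k$ to $V_\infty$ nor its restriction to any subgroup of prime order not conjugate to $C$.
\end{proof}

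\begin{prop}\label{build}
There is a finitely dominated $n$-complex $X$ with $\pi_1(X)=\pi$ and $(n-2)$-connected universal cover, such that $H^i(X;\Lambda^\omega)=0$ for $1<i<n$ and $H^n(X;\Lambda^\omega)$ is the trivial module $\Z$.
\end{prop}

\begin{proof}
By (i), $\pi$ is $FP_\infty$, and it satisfies (F) by (\ref{pair}) and (\ref{cell}). Let $L$ be a finite $(n-1)$-skeleton of a $K(\pi,1)$, and let $Z=\pi_{n-1}(L)=H_{n-1}(\widetilde L)$. Then $Z$ is an $n$th syzygy of $\Z$, so the class $k$ of Proposition \ref{kinv} is represented by a homomorphism $\varphi\colon Z\to\Pi$. After wedging finitely many $(n-1)$-spheres onto $L$ we may assume that $\varphi$ is onto. Its kernel $Q$ is $\Z$-free and of type $FP_\infty$. We claim that $Q$ is projective.

Let $P\ne1$ be a finite $p$-subgroup. The class $\lambda(k|_P)$ is nonzero on the subgroup of order $p$, so it generates $H^m(P;\Z^\chi)\cong\Z/|P|$. The cup product
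\[
\hH^m(P;\Z^\chi)\times\hH^{-m}(P;\Z^\chi)\to\hH^0(P;\Z)=\Z/|P|
\]
is a perfect pairing \cite[VI.7]{Br}, so $\lambda(k|_P)$ is invertible. By (\ref{lam}), cup product with $k$ is an isomorphism $\hH^i(P;\Z)\to\hH^{i+n}(P;\Pi)$ for all $i$. That is, $\varphi$ induces isomorphisms on $\hH^*(P;-)$.

Hence $Q$ is cohomologically trivial, and so projective, over every finite subgroup. Therefore (F) applies to $\Hom_\Z(Q,M)$ for every module $M$, and
\[
\Ext^i_\Lambda(Q,M)=H^i(\pi;\Hom_\Z(Q,M))=0\qquad(i>d).
\]
So $Q$ has a finite resolution by finitely generated projective modules. For $j\ge1$ we have $\Ext^j_\Lambda(Z,\Lambda)=H^{n+j}(\pi;\Lambda)=0$ by (\ref{sum}), and $\Ext^{j+1}_\Lambda(\Pi,\Lambda)=0$ by (\ref{ext}). Thus $\Ext_\Lambda^j(Q,\Lambda)=0$ for $j\ge1$, which proves the claim.

The module $Q\oplus\Lambda^\infty$ is free. Wedge countably many $(n-1)$-spheres onto $L$, and attach $n$-cells along a basis of $Q\oplus\Lambda^\infty\subseteq Z\oplus\Lambda^\infty$ to obtain $X$. Its equivariant chain complex is equivalent to that of $L$ with $Q$ added in degree $n$, so $X$ is finitely dominated \cite{W65}. Moreover $\widetilde X$ is $(n-2)$-connected, $H_{n-1}(\widetilde X)=\Pi$, $H_n(\widetilde X)=0$, and the $k$-invariant is $k$.

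Now (\ref{ext}), (\ref{sum}) and (\ref{kseq}) give $H^i(X;\Lambda^\omega)=0$ for $1<i<n-1$, and an exact sequence
\[
0\to H^{n-1}(X;\Lambda^\omega)\to H_1(T,V_\infty)\xrightarrow{\ k\ }\Z[V_\infty]\to H^n(X;\Lambda^\omega)\to H_0(T,V_\infty)\to0.
\]
Since $k$ restricts to $\kappa$, the marked map is $\partial$, which is injective. Finally $H^n(X;\Lambda^\omega)$ is the cokernel of $\partial$ if $V_\infty\ne\emptyset$, and is $H_0(T)$ otherwise. In both cases it is $\Z$.
\end{proof}

The last step uses the symmetry of the diagonal, as in \cite{Tu} and \cite{BBH}.

\begin{lemma}
$X$ is a $PD_n$-complex with orientation character $\omega$.
\end{lemma}

\begin{proof}
Take $\mathbf C$ finitely generated and projective, in degrees $0,\dots,n$. Evaluation identifies $H_n(X;\Z^\omega)$ with $\Hom_\Lambda(H^n(X;\Lambda^\omega),\Z)\cong\Z$. Cap product with a generator is a chain map $\phi\colon\mathbf C^{n-*}\to\mathbf C$ which is an isomorphism on $H_0$. Both complexes have zero homology in degrees $1,\dots,n-2$. So the cone $\mathbf B$ of $\phi$ is equivalent to a finitely generated projective complex in degrees $\ge n-1$.

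The diagonal is homotopy commutative, so $\phi$ is chain homotopic to its dual, up to signs. Hence $\mathbf B\simeq\mathbf B^{n+1-*}$ is also equivalent to a projective complex in degrees $\le2$. If $n\ge4$ it is therefore acyclic. If $n=3$ it is equivalent to a finitely generated projective module $B$ in degree $2$. The map $\mathbf C\to\mathbf B$ is then null-homotopic, because $H^2(X;B)=0$. It is onto on $H_2$, because $H_1(\mathbf C^{3-*})=0$. So $B=0$, and in all cases $\phi$ is an equivalence.
\end{proof}

Theorem A is now proved.

\section{Finite Subgroups in Even Dimensions}\label{s:even}

The first assertion of Theorem B follows from Lemma \ref{rank}. In this section $n$ is even, $(\pi,\omega)$ is $n$-realizable, and $G^+=G\cap\ker\omega$.

\begin{lemma}\label{finite}
Let $G$ be a finite subgroup with $G^+\ne1$. Then either
\begin{itemize}
\item[($\alpha$)] all nontrivial elements of $G^+$ have the same two fixed ends, and $G$ has period dividing $n$; or
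\item[($\beta$)] $n\equiv2\pmod 4$, $G=G^+$ is dihedral of order $2q$ with $q\ge3$ odd, and $G$ fixes no end.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C$ have prime order. Then $\chi|_C=\omega|_C$, and $H^m(C;\Z^\omega)\ne0$ forces $m$ to be even if $\omega(C)=1$ and odd otherwise. So $C$ fixes two ends in the first case and none in the second. Let $P\neq1$ be a finite $p$-subgroup which is not generated by an orientation-reversing involution. Its subgroup of order $p$ preserves orientation, so $m=n$. Moreover $\chi|_P=1$, since $H^n(\langle g\rangle;\Z^\chi)=0$ if $\chi(g)=-1$. In particular, each nontrivial $p$-subgroup of $G^+$ fixes exactly two ends.

If two nontrivial elements of $G^+$ of prime power order commute, and one has odd order, then it fixes both fixed ends of the other. So they have the same fixed ends. It follows that every nontrivial element of $G^+$ fixes exactly two ends. Let $n_1,\dots,n_r$ be the orders of the stabilizers of the $G^+$-orbits in $\Sigma_{G^+}$. Counting fixed points gives
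\[
\sum_{j}\Big(1-\frac1{n_j}\Big)=2-\frac2{|G^+|},
\]
as for finite subgroups of $SO(3)$. So either $G^+$ fixes two ends, or $(n_1,n_2,n_3;|G^+|)$ is one of
\[
(2,2,q;2q),\quad(2,3,3;12),\quad(2,3,4;24),\quad(2,3,5;60).
\]
A Sylow $2$-subgroup of $G^+$ fixes an end, so its order divides some $n_j$. Of the four families, this leaves only $(2,2,q;2q)$ with $q$ odd.

In that case a stabilizer $A$ of order $q$ has index $2$ in $G^+$, and an involution $s\in G^+$ interchanges its two fixed ends. So $s$ centralizes no nontrivial element of $A$. It therefore inverts $A$, which is abelian, and hence cyclic by Lemma \ref{rank}. Apply (\ref{cong}) to a subgroup $C\le A$ of prime order $p$. Since $\chi(s)=-1$, we find that $n/2$ is odd. If $G\neq G^+$ then $G$ has an element of order $4$, which acts on $C$ by some $a$ with $a^2\equiv-1\pmod p$. Then $a^{n/2}\not\equiv\pm1$, contrary to (\ref{cong}). So ($\beta$) holds.

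Suppose instead that $G^+$ fixes two ends. Then $G$ permutes them, and $\chi$ is defined on $G$ and trivial on $G^+$. It is also trivial on a Sylow $2$-subgroup, either by the first paragraph or because an orientation-reversing involution must interchange the two ends. So $\lambda(k|_G)\in H^n(G;\Z)$. This class has order $|P|$ on each Sylow subgroup $P$, except perhaps one generated by an orientation-reversing involution. Such a subgroup is a retract of $G$. In either case $H^n(G;\Z)$ has an element of order $|G|$, and ($\alpha$) holds.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $G^+=1$ then $|G|\le2$. So it only remains to exclude an edge group $G_e$ of type ($\beta$). Such a group fixes no end, so the endpoints $u,v$ of $e$ lie in $V_f$, and $G_u$ and $G_v$ are also of type ($\beta$). Neither equals $G_e$, since $T$ is reduced and $G_e$ fixes no line. So $G_e$ has index at least $3$ in each, and $G_u*_{G_e}G_v$ contains a nonabelian free group. But this amalgam normalizes a subgroup of $G_e$ of odd prime order, contrary to Lemma \ref{types}.
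\end{proof}

\section{Indecomposable and Virtually Free Groups}\label{s:ind}

Define the \emph{axis} of a group $G$ as in Lemma \ref{finite} to be the pair of ends fixed by $G^+$ in case ($\alpha$), and by the subgroup of order $q$ in case ($\beta$). A subgroup $H\le G$ with $H^+\ne1$ has the same axis as $G$, provided that $G$ is of type ($\alpha$) or $|H|>2$.

\begin{proof}[Proof of Theorem C, parts {\rm(1)} and {\rm(2)}]
Since $\pi$ is indecomposable and $T$ is reduced, either $\pi\cong\Z$ or all edge groups are nontrivial. We may assume the latter.

(1) Every nontrivial finite subgroup is of type ($\alpha$), and its fixed ends are the two points of its axis. If $V_f=\emptyset$ then every vertex is an end, so the fixed tree of such a subgroup is a single edge.

Suppose that $u\in V_f$. Then $G_u$ fixes an end, and hence an edge at $u$. As $T$ is reduced, $G_u$ fixes a line, so its axis lies in $\partial T$. If $e$ joins $u$ to $v$ then $G_e$ has the same axis, so $v\in V_f$, and $G_v$ has this axis too. By connectedness all vertex groups are finite and have a common axis. Thus $\pi$ acts on a line with finite stabilizers. No element acts as a reflection, since elements of finite order fix both ends. So $\pi\cong F\rtimes\Z$ with $F$ finite.

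(2) Delete from $T$ the interiors of the edges with group of order $2$. A component which is a single vertex has finite stabilizer. In any other component all vertex and edge groups have order $>2$, and so have a common axis. The stabilizer of the component preserves the corresponding line, and so is virtually cyclic. Collapsing each component in $T$ to a point gives the required splitting.
\end{proof}

\begin{proof}[Proof of Theorem D]
Suppose that $(\pi,1)$ is $n$-realizable, and let $C$ have prime order. As $H^n(C;\Z)=0$, condition (ii) forces $\Sigma_C=\emptyset$, and so $N_\pi(C)$ is finite. Hence every nontrivial element of finite order has finite centralizer. Every finite subgroup $G$ has $\Sigma_G=\emptyset$, so $H^{n+1}(G;\Z)\cong\Z/|G|$, by (\ref{lam}) and (\ref{tate}).

Conversely, the hypotheses imply that $N_\pi(P)$ is finite for each $P\neq1$ of prime power order, and so $\Sigma_P=\emptyset$. A class of order $|N_\pi(P)|$ in $H^{n+1}(N_\pi(P);\Z)$ restricts to an invariant generator of $H^{n+1}(P;\Z)\cong\Z/|P|$. So (ii) holds, while (i) and (iii) are vacuous.
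\end{proof}

\section{Construction of Examples}\label{s:ex}

\noindent{\bf Example 1.}
We complete the proof of Theorem C. Let $n\geq4$ be even. Let $\Gamma$ be a cycle of length four if $4\mid n$, and the complete graph on four vertices otherwise. Give each vertex the group
\[
S_3=\langle a,s\mid a^3=s^2=(sa)^2=1\rangle .
\]
Give two disjoint edges the group $\langle a\rangle$ and the other edges the group $\langle s\rangle$, with the inclusions as edge maps. Let $\pi$ be the fundamental group. (The cycle is the configuration which the authors of \cite{BBH} were unable to exclude.) Define $\omega$ on each vertex group by $\omega(a)=1$ and $\omega(s)=-(-1)^{n/2}$, and arbitrarily on the stable letters. When $n\equiv2\pmod4$ this allows both $\omega=1$ and $\omega\ne1$.

The tree $T$ is regular of valence $5$ or $8$, so $\pi$ is virtually free with infinitely many ends. If $\pi$ acts on a tree with trivial edge groups, each nontrivial finite subgroup fixes a unique vertex. The edge groups of $T$ are nontrivial, so all vertex groups of $T$ fix the same vertex, and then so does $\pi$. Thus $\pi$ is indecomposable.

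We check (ii), in which $|P|=2$ or $3$. A subgroup $P$ of order $3$ fixes two edges at each of its fixed vertices, so $T^P$ is a line and $m=n$. Its normalizer is $S_3*_{\Z/3}S_3$. This is generated by involutions which invert $P$ and reflect the line. On these $\chi=-\omega=(-1)^{n/2}$, so (\ref{cong}) holds.

Now let $|P|=2$. If $4\mid n$ then $P$ fixes one edge at each fixed vertex. So $T^P$ is an edge, $m=n+1$ and $\chi|_P\neq1$. If $n\equiv2\pmod4$ it fixes two, so $T^P$ is a line, $m=n$ and $\chi|_P=1$. In both cases $H^m(P;\Z^\chi)\cong\Z/2$, on which every action is trivial. By Theorem A, $(\pi,\omega)$ is $n$-realizable.

The complexes may be taken finite, by \cite{W65}, because $\widetilde K_0(\Lambda)=0$. Indeed, $\pi$ satisfies the $K$-theoretic Farrell--Jones conjecture \cite{BLR}, and the family of virtually cyclic subgroups may be replaced by that of finite-by-cyclic subgroups \cite{DKR}. By the description of the fixed trees above, the infinite groups in the latter family have the form $F\times\Z$ with $|F|\le3$. For such $F$ we have $NK_i(\Z[F])=0$ for $i\le0$ and $K_{-1}(\Z[F])=0$ \cite[Chapter XII]{Ba}. So $K_0(\Lambda)$ is a quotient of the equivariant homology group $H_0^\pi(T;\mathbf K_\Z)$, which by the Mayer--Vietoris sequence is a quotient of $K_0(\Z[S_3])^4$. Finally $\widetilde K_0(\Z[S_3])=0$ \cite[\S50]{CR}.

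\medskip
\noindent{\bf Example 2.}
In $S_3*_{\Z/2}S_3$ each subgroup of prime order fixes only a vertex or an edge of $T$. Since $S_3$ has period $4$, Theorem D realizes this group for all $n\equiv3\pmod4$.

Next let $B=SL(2,3)$ or $SL(2,5)$, let $d$ be prime to $|B|$, and let $q>1$ be prime to $6$. Put
\[
\pi=(B\times\Z/d)*_{\Z/6}(D_{2q}\times\Z/3),
\]
where $D_{2q}$ is dihedral of order $2q$. Both factors have period $4$. Take first $B=SL(2,3)$ and $d=1$. The edge group is then the normalizer of its subgroup of order $3$ in the first factor, and of its subgroup of order $2$ in the second. So the fixed tree of each subgroup of prime order is a vertex or a finite star. By Theorem D, the indecomposable group $SL(2,3)*_{\Z/6}(D_{2q}\times\Z/3)$ is the fundamental group of an orientable $PD_3$-complex. More generally, by Theorem D any group left undecided in \cite{Hi12} is realized precisely when it satisfies Crisp's condition that centralizers of nontrivial elements of finite order be finite.

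An arXiv version of \cite{Hi12}, unlike the published one, claims to exclude edge groups $\Z/6$. It passes to a subgroup of index $|B|/6$ which is said to have $|B|/6$ edge groups of order $6$. That count would require $\Z/6$ to be normal in $B$, which it is not.

\medskip
\noindent{\bf Example 3.}
For each even $n\ge4$ there is a closed $n$-manifold with $(n-2)$-connected universal cover whose group is not virtually torsion-free. This answers a question in \cite{BBH} and \cite{Hi26}, and shows that virtual $PD_n$-groups would not suffice in (i).

The Baumslag--Solitar group $H=BS(2,3)$ has a finite aspherical presentation, and an element $h$ of infinite order which dies in every finite quotient. Thicken the presentation complex to a compact orientable $n$-manifold with handles of index $\le2$. Form its boundary connected sum with the orbifolds $D^n/\langle b\rangle$ and $D^n/\langle c\rangle$, where $b$ and $c$ are scalars of orders $2$ and $3$ on $\mathbb C^{n/2}$. Attach a $2$-handle along a loop representing $bch^{-1}$. The resulting orbifold has group
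\[
G=(\langle b\rangle*\langle c\rangle)*_{bc=h}H.
\]
Its universal cover is a contractible manifold, since $bc$ and $h$ have infinite order. Every finite quotient of $G$ kills $bc$, and so kills $b$. Hence $G$ is not virtually torsion-free.

Davis's reflection construction \cite[\S11.1]{Da} involves only the boundary, which misses the singular points. It gives a closed orbifold with isolated singularities and contractible universal cover, whose group contains $G$. As in \cite{BBH}, remove open cone neighbourhoods of the singular points and take the double. The universal cover of this closed manifold is a tree of contractible manifolds with open balls removed, glued along $(n-1)$-spheres. It is therefore $(n-2)$-connected, and the fundamental group contains $G$.

\section{Which of These Complexes Are Manifolds?}\label{s:man}

Theorem A concerns finitely dominated complexes, and we have not computed the finiteness obstruction in general. For example, condition (ii) holds for the amalgam $Q(24)*_{\Z/12}(\Z/3\times Q(8))$ discussed in \cite{BBH}, with $n=4$ and $\omega$ the sign of the action on the two ends. The gluing difficulty described there does not arise in our setting, since every generator of $H^4(G;\Z)$ is available as a $k$-invariant for a vertex group $G$.

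The restrictions in Theorems A, B and C apply to closed manifolds. We do not know whether an indecomposable virtually free group with infinitely many ends can be the group of a closed even-dimensional manifold with $(n-2)$-connected universal cover. By Theorems B and C and the theorem of \cite{BBH}, such a group would contain a dihedral group of order $2p$ for some odd prime $p$, and the manifold would be non-orientable or have dimension $n\equiv2\pmod4$.

\end{document}
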